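\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\renewcommand{\baselinestretch}{1.2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\zb}{\bar z}
\newcommand{\dt}{\!\cdot\!}

\begin{document}

\title{\Large\bf Are the Nonfactorizable Terms in $B\to J/\psi K(K^*)$ Decays
Fixed by the Form Factors?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The process dependence of $a_2^{\rm eff}$ in $B\to J/\psi K(K^*)$ decays has so
far been either fitted or calculated from meson wave functions. We show that for
heavy $b$ and $c$ quarks it is determined by the form factors of the $V-A$ current.
The spectator-scattering amplitude is a known multiple of the matrix element of one
light-cone component of that current. This holds at leading order in
$\alpha_s(m_b)$ and to all orders in the interactions at lower scales. With vertex
corrections included, $\chi_{A_1}=\chi_V$, while $\chi_{F_1}-\chi_{A_1}$ equals
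$(F_0/F_1-1+z)/(N_cz)$ plus a one-loop term given in closed form, where
$z=m_{J/\psi}^2/m_B^2$. Lattice form factors yield
$\chi_{F_1}-\chi_{A_1}\simeq0.04-0.035\,i$ with no adjustable parameter. The common
part of $a_2^{\rm eff}$ remains too small, and at this order no choice of wave
functions compatible with the form factors can raise it. The results extend to
$B\to\psi(2S)K(K^*)$ and $B_s\to J/\psi\phi$.
\end{abstract}
\pagebreak

The color-suppressed decays $B\to J/\psi K(K^*)$ have long served as a test of the
factorization hypothesis \cite{Gour}. Cheng \cite{Cheng} found that no form-factor
model then available could reproduce the production ratio and the polarization data
with a universal $a_2^{\rm eff}$. He proposed to keep the three nonfactorizable
terms of $B\to J/\psi K^*$ equal, $\chi_{A_1}=\chi_{A_2}=\chi_V$, and to let the term
$\chi_{F_1}$ of $B\to J/\psi K$ exceed them. His fit gave 0.14 and 0.17, respectively.
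These terms were later calculated to order $\alpha_s$ in QCD factorization
\cite{BBNS,CK,CY,CKY}, and to our knowledge this is still the accuracy reached in the
heavy-quark limit. Their dependence on the light meson comes from spectator
scattering, which has been evaluated at lowest order from light-cone distribution
amplitudes. It is inversely proportional to the poorly known $B$-meson parameter
$\lambda_B$ and involves $\alpha_s$ at a scale near 1.5 GeV. Calculations in $k_T$
factorization \cite{PQCD} also need model wave functions. In this Letter we show that
this input can be eliminated. In the heavy-quark limit all four nonfactorizable terms
follow from the form factors of the $V-A$ current, provided one includes $F_0$ and
$A_0$, which drop out of the factorized amplitude.

Apart from small penguin terms, the weak Hamiltonian is proportional to
$c_1O_1+c_2O_2$, where
\begin{equation}
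O_2=(\bar cc)(\bar sb),\qquad
O_1=(\bar cb)(\bar sc)=\frac{O_2}{N_c}+\widetilde O,\qquad
\widetilde O=2(\bar cT^ac)(\bar sT^ab),
\end{equation}
and all currents are of the $V-A$ type. We write $\psi$ for the charmonium, $P$ for
its momentum and $M$ for the light meson, and define
\begin{equation}
j_\mu=\bar s\gamma_\mu(1-\gamma_5)b,\qquad
e_\mu=\la\psi|\bar c\gamma_\mu(1-\gamma_5)c|0\ra=f_\psi m_\psi\varepsilon^*_\mu .
\end{equation}
Each helicity amplitude has its own effective parameter,
\begin{equation}
a_2^{\rm eff}=c_2+c_1\left(\frac1{N_c}+\chi\right),\qquad
\chi=\frac{\la\psi M|\widetilde O|\bar B\ra}{\la M|e\dt j|\bar B\ra}.
\label{chi}
\end{equation}
Nonfactorizable matrix elements of $O_2$ need two gluons attached to the charm pair
and lie beyond the order considered here.

Let $H_\pm$ and $H_0$ be the matrix elements of $\varepsilon^*\dt j$, and $H_t$ that
of $P\dt j/m_\psi$. Up to a common phase, they read for $M=K^*$
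\begin{equation}
H_\pm=m_+(A_1\mp cV),\qquad H_0=m_+(aA_1-bA_2),\qquad
H_t=\frac{2m_Bp_c}{m_\psi}A_0 .
\label{hel}
\end{equation}
Here all form factors are taken at $q^2=m_\psi^2$, $p_c$ is the c.m. momentum,
$m_+=m_B+m_{K^*}$, and
\begin{equation}
a=\frac{m_B^2-m_\psi^2-m_{K^*}^2}{2m_\psi m_{K^*}},\qquad
b=\frac{2m_B^2p_c^2}{m_\psi m_{K^*}m_+^2},\qquad c=\frac{2m_Bp_c}{m_+^2}.
\end{equation}
For $M=K$ we have $H_0=2m_Bp_cF_1/m_\psi$ and $H_t=(m_B^2-m_K^2)F_0/m_\psi$. In the
notation of \cite{Cheng}, the numerator of (\ref{chi}) is obtained from the
denominator by multiplying $F_1,A_1,A_2,V$ by
$\chi_{F_1},\chi_{A_1},\chi_{A_2},\chi_V$. We call the parameter (\ref{chi})
$\chi_L^M$ for helicity 0 and $\chi_T$ for helicity $-1$.

We take $m_b,m_c\to\infty$ at fixed $z=m_\psi^2/m_B^2$, with $\zb=1-z$, and work at
leading order in the velocity $v$ of the charmed quarks. The $b$-quark momentum is
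$p_b=P+p$, where $p$ is lightlike and points along $M$, so that
$2P\dt p=\zb m_b^2$. Two published results are used as input.

(i) At leading power in $\Lambda_{\rm QCD}/m_b$, any $b\to s$ current ${\cal J}$
obeys \cite{SCET}
\begin{equation}
\la M|{\cal J}|\bar B\ra=C^A_{\cal J}\,\xi_M+\int_0^1d\tau\,C^B_{\cal J}(\tau)\,\Xi_M(\tau).
\label{fact}
\end{equation}
The quantities $\xi_M$ and $\Xi_M$ contain all the dynamics below the scale $m_b$.
They depend on $M$ and its helicity, but not on ${\cal J}$. The coefficients are
power series in $\alpha_s(m_b)$. One finds $C^A$ from the amplitude for $b\to s$,
and $C^B$ from that for $b\to sg$ with a transversely polarized collinear gluon of
momentum $\tau p$. For a left-handed $s$ quark the coefficients are the same for $K$
and longitudinal $K^*$, and the amplitude for helicity $+1$ is power suppressed. The
function $\Xi_M$ describes spectator scattering, and its expansion starts at first
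order in $\alpha_s(\sqrt{m_b\Lambda_{\rm QCD}})$.

(ii) The same formula holds for $\la\psi M|\widetilde O|\bar B\ra$, with the
coefficients computed for a color-singlet $^3S_1$ pair at zero relative momentum.
This is QCD factorization for charmonium \cite{BBNS}; see also \cite{onium}. Its
corrections are of order $v^2$, up to logarithms, and $\Lambda_{\rm QCD}/(m_cv)$.
We assume it, as the earlier calculations do, and do not prove it here.

Both coefficients of $\widetilde O$ follow from a single vertex. Define the
antisymmetric tensor $\eta$, which is $\pm i$ times the Levi-Civita tensor, by
\begin{equation}
\gamma^\alpha\gamma^\beta\gamma^\gamma(1-\gamma_5)=
\left(g^{\alpha\beta}\gamma^\gamma+g^{\beta\gamma}\gamma^\alpha
-g^{\alpha\gamma}\gamma^\beta+\eta^{\alpha\beta\gamma\delta}\gamma_\delta\right)(1-\gamma_5).
\label{eta}
\end{equation}
It satisfies $\eta^{\alpha\beta\gamma\delta}\eta_{\alpha\beta\rho\sigma}
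=2(\delta^\gamma_\rho\delta^\delta_\sigma-\delta^\gamma_\sigma\delta^\delta_\rho)$.
A vector written in place of an index denotes contraction. Let the octet charm
current, with index $\mu$, produce two quarks of momentum $P/2$ and a gluon of
momentum $k$ and index $\nu$. After use of the Dirac equation, the two diagrams give
\begin{equation}
\Gamma^{\mu\nu}=\frac{\bar u_c\left[(P^\nu+\gamma^\nu\slashed k)\gamma^\mu
-\gamma^\mu(P^\nu+\slashed k\gamma^\nu)\right](1-\gamma_5)v_c}{k^2+P\dt k}
\;\to\;\frac{2\,\eta^{\nu k\mu e}}{k^2+P\dt k}.
\label{vertex}
\end{equation}
The last step uses (\ref{eta}) and the singlet projection. This is the structure
familiar from $Z\to J/\psi\gamma$ \cite{GKPR}. It is accompanied by a factor $-g$ and,
for a gluon of color $d$, by the matrix
$2T^a\,{\rm tr}(T^aT^d)/N_c=T^d/N_c$ on the $b\to s$ line.

We first consider $b\to\psi sg$ with $k=\tau p$. The gluon polarization $\epsilon$
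is orthogonal to $p$ and $P$. Emission from $b$ or $s$ leaves the pair in an octet
state and does not contribute. Put $J_\mu=\bar u_s\gamma_\mu(1-\gamma_5)u_b$. Since
$\bar u_s\slashed p=0$, Eq.~(\ref{eta}) gives
\begin{equation}
\eta^{\epsilon kJe}=\eta^{k\epsilon eJ}
=\bar u_s\left[\slashed k\slashed\epsilon\slashed e-(k\dt\epsilon)\slashed e
-(\epsilon\dt e)\slashed k+(k\dt e)\slashed\epsilon\right](1-\gamma_5)u_b
=(k\dt e)(\epsilon\dt J).
\end{equation}
The fraction $\tau$ cancels against the denominator of (\ref{vertex}), and
\begin{equation}
\la\psi sg|\widetilde O|b\ra=-\frac{2g}{N_c}\,T^d\,\frac{e\dt p}{P\dt p}\;\epsilon\dt J .
\label{Og}
\end{equation}

Compare this with the component $p\dt j$ of the weak current. Its tree-level
$b\to s$ amplitude vanishes because $\bar u_s\slashed p=0$, and so does emission from
the $b$ quark. To treat emission from the $s$ quark, write $p=En$ and give the $sg$
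pair the total momentum $p'=p+p'^2\bar n/(4E)$, with $\bar n^2=0$ and $n\dt\bar n=2$.
Then $\slashed p'\slashed p/p'^2=\slashed{\bar n}\slashed n/4$ has no pole. In the
collinear limit $\bar u_s\slashed\epsilon\slashed n=0$, so that
\begin{equation}
\la sg|p\dt j|b\ra=-gT^d\,\bar u_s\slashed\epsilon\,
\frac{\slashed{\bar n}\slashed n}{4}(1-\gamma_5)u_b=-gT^d\,\epsilon\dt J .
\label{jg}
\end{equation}
Equations (\ref{Og}) and (\ref{jg}) are proportional for every $\tau$ and both gluon
helicities. Hence the difference
\begin{equation}
{\cal R}=\widetilde O-\frac{2}{N_c}\,\frac{e\dt p}{P\dt p}\;p\dt j
\label{R}
\end{equation}
has $C^A=0$ and $C^B(\tau)=0$ at tree level.\footnote{In matrix elements of
(\ref{R}) the $\psi$ is understood to be absorbed into $e$ in the second term.}
By (\ref{fact}), {\it the spectator-scattering amplitude is a known multiple of
$\la M|p\dt j|\bar B\ra$ at leading order in $\alpha_s(m_b)$, whatever the function
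$\Xi_M(\tau)$ may be.}

For a transverse $\psi$ we have $e\dt p=0$, and there is no such term. For a
longitudinal one $\varepsilon=P/m_\psi-m_\psi p/(P\dt p)$, so that
$H_t-H_0=m_\psi\la M|p\dt j|\bar B\ra/(P\dt p)$. The second term of (\ref{R})
therefore contributes $\rho_M/N_c$ to $\chi_L^M$, where
\begin{equation}
\rho_M=\frac{\zb}{z}\left(\frac{H_t}{H_0}-1\right),\qquad
\rho_K=\frac1z\left(\frac{F_0}{F_1}-\zb\right).
\label{rho}
\end{equation}
In the second expression $m_K^2/m_B^2$ has been dropped.

The idea behind this step comes from decays into two light mesons. Bauer
{\it et al.} \cite{BPRS} observed that the spectator term there is a parameter of the
form factor times a moment of the distribution amplitude of the emitted meson. Hill
\cite{Hill} showed that this parameter is measured by the difference between $F_0$
and $F_1$, and $\rho_K$ at $z\to0$ is his $\delta$. The new point is that the relation
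survives with the full charm-mass dependence, for each leading helicity amplitude,
and with no moment left over.

It remains to find $C^A_{\cal R}$ at one loop. Set $m_b=1$, and write the on-shell
$b\to\psi s$ amplitude of $\widetilde O$ as $(\alpha_sC_F/4\pi N_c)\,I\,e\dt J$, with
$C_F=4/3$. This partonic amplitude has been calculated for the inclusive decay
\cite{BE,ST} and is not new. We derive it because the exclusive literature uses a
different expression for transverse polarization. The gluon of (\ref{vertex}) is
absorbed by the $b$ or the $s$ quark:
\begin{equation}
I\,e\dt J=\int\!\frac{d^4k}{i\pi^2}\,\frac{\Gamma^{\mu\nu}}{k^2}\;
\bar u_s\left[\frac{\gamma_\mu(2p_{b\nu}+\slashed k\gamma_\nu)}{D_b}
+\frac{(2p_\nu-\gamma_\nu\slashed k)\gamma_\mu}{D_s}\right](1-\gamma_5)u_b ,
\end{equation}
with $D_b=k^2+2p_b\dt k$ and $D_s=k^2-2p\dt k$. Using (\ref{eta}) and writing
$p_s=p$, we obtain
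\begin{equation}
I\,e\dt J=4\sum_{i=b,s}\int\!\frac{d^4k}{i\pi^2}\,
\frac{\eta^{p_ikJe}-k^2\,e\dt J+(k\dt e)(k\dt J)}{k^2\,(k^2+P\dt k)\,D_i}.
\end{equation}
This is infrared finite. Its ultraviolet divergence is logarithmic and proportional
to $e\dt J$. The renormalization scheme thus affects only an additive constant,
which depends neither on $z$ nor on the polarization.

Assign Feynman parameters $x$ to $D_i$ and $y$ to $k^2+P\dt k$. The loop momentum is
shifted by $K_b=xp_b+yP/2$ or $K_s=-xp+yP/2$, where
\begin{equation}
K_b^2=\left(x+\frac y2\right)\left(x+\frac{zy}2\right),\qquad
K_s^2=\frac y2\left(\frac{zy}2-\zb x-i0\right).
\end{equation}
Up to a constant times $e\dt J$,
\begin{equation}
I\,e\dt J=\sum_i\int\! dx\,dy\left[6\ln\frac{K_i^2}{\mu^2}\;e\dt J
-\frac{4(K_i\dt e)(K_i\dt J)}{K_i^2}+\frac{2yW}{K_i^2}\right],
\label{feyn}
\end{equation}
where, again by (\ref{eta}),
\begin{equation}
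W=\eta^{pPJe}=(p\dt P)(e\dt J)-(p\dt e)(P\dt J).
\end{equation}
For a longitudinal $\psi$, $W=0$. For a transverse one, $K_i\dt e=0$ and
$W=\zb\,e\dt J/2$. Substitute $x=rt$, $y=r(1-t)$ and integrate over $r$. With
\begin{equation}
X=t+\frac z2(1-t),\qquad Y=\frac z2(1-t)-\zb t-i0,
\end{equation}
Eq.~(\ref{feyn}) becomes
\begin{align}
I_L&=\kappa'+\int_0^1\!dt\left[3\ln X+3\ln Y-\zb\,t\left(\frac1X-\frac1Y\right)\right],
\nonumber\\
I_T&=\kappa'+\int_0^1\!dt\left[3\ln X+3\ln Y+\frac2X-\frac4{1+t}+\frac{2\zb}{Y}\right].
\end{align}
Put $L=\ln\zb-i\pi$. The integrals needed are
\begin{equation}
\int_0^1\!dt\,(\ln X+\ln Y)=\frac{2\zb L}{2-z}-2,\quad
\int_0^1\!\frac{dt}X=-\frac{2\ln(z/2)}{2-z},\quad
\int_0^1\!\frac{dt}Y=\frac{2\ln(z/2)-2L}{2-z},
\end{equation}
together with $(2-z)t=2X-z=z-2Y$. With $\kappa=\kappa'-6$ they give
\begin{align}
I_L&=\kappa-\frac{4\zb}{2-z}+\frac{4\zb(3-2z)}{(2-z)^2}\,L,\nonumber\\
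I_T&=\kappa-4\ln2+\frac{2\zb L-4z\ln(z/2)}{2-z}.
\label{ILT}
\end{align}
The constant is fixed by the known limit $I_L\to-18-12\ln(\mu/m_b)-3i\pi$ for
$z\to0$ in naive dimensional regularization \cite{CY}. Thus
$\kappa=-16-12\ln(\mu/m_b)$.

The one-loop $b\to s$ amplitude of $p\dt j$ is simpler. Its denominator is
$k^2(k^2+2p\dt k)D_b$, and its numerator is
\begin{equation}
\bar u_s\gamma^\nu\slashed k\slashed p\,(2p_{b\nu}+\slashed k\gamma_\nu)(1-\gamma_5)u_b
=4(k\dt p)(P\dt J)-4(k\dt p+p\dt p_b)(k\dt J).
\end{equation}
The shift $k\to k-xp_b-yp$ reduces the numerator to $-2\zb x^2P\dt J$, because
$p\dt J=0$, and the squared shift is $x(x+\zb y)$. For a longitudinal $\psi$ the
subtracted term in (\ref{R}) then has the amplitude
$(\alpha_sC_F/4\pi N_c)I_p\,e\dt J$, with
\begin{equation}
I_p=2\zb\int_0^1\!\frac{t\,dt}{t+\zb(1-t)}=\frac{2\zb}{z}+\frac{2\zb^2}{z^2}\ln\zb .
\label{Ip}
\end{equation}

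We can now insert ${\cal R}$ into (\ref{fact}). Its matrix element is the one-loop
coefficient times $\xi_M$, and in that term the tree-level amplitude may be replaced
by the full matrix element of $e\dt j$. This gives our main result:
\begin{equation}
\chi_T=\frac1{N_c}\frac{\alpha_sC_F}{4\pi}\,I_T,\qquad
\chi_L^M=\frac1{N_c}\left[\rho_M+\frac{\alpha_sC_F}{4\pi}\,(I_L-I_p)\right].
\label{main}
\end{equation}
The perturbative terms omitted from the amplitude are of order
$\alpha_s^2(m_b)\,\xi_M$ and $\alpha_s(m_b)\,\Xi_M$. No expansion has been made at
the scale $\sqrt{m_b\Lambda_{\rm QCD}}$. Equation (\ref{main}) therefore contains the
complete ${\cal O}(\alpha_s)$ result together with all the corrections to spectator
scattering that arise below $m_b$, and it involves no distribution amplitude.

To compare with the pattern proposed in \cite{Cheng}, note that the helicity $+1$
amplitude is power suppressed both for $e\dt j$ and for $\widetilde O$, as expected
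from $s$-quark helicity conservation \cite{Suzuki}. Equation (\ref{hel}) then gives
\begin{equation}
\chi_{A_1}=\chi_V=\chi_T,\qquad \chi_{F_1}=\chi_L^K,\qquad
\chi_{A_2}=\chi_T-\frac{aA_1-bA_2}{bA_2}\,(\chi_L^{K^*}-\chi_T).
\end{equation}
The natural division is thus between longitudinal and transverse amplitudes, and not
between $K$ and $K^*$. The splitting is
\begin{equation}
\chi_L^M-\chi_T=\frac1{N_c}\left[\rho_M+\frac{\alpha_sC_F}{4\pi}\,\Delta(z)\right],
\label{split}
\end{equation}
where $\Delta=I_L-I_T-I_p$ is free of $\kappa$:
\begin{equation}
\Delta(z)=4\ln2+\frac{4z\ln(z/2)-4\zb}{2-z}+\frac{2\zb(4-3z)}{(2-z)^2}(\ln\zb-i\pi)
-\frac{2\zb}z-\frac{2\zb^2}{z^2}\ln\zb .
\end{equation}
Moreover, the ratio of $C^A_{\cal R}$ to the coefficient $C^A$ of $e\dt j$ is the same
for all helicity-zero mesons at any order in $\alpha_s(m_b)$. It cancels in
\begin{equation}
\chi_L^M-\chi_L^{M'}=\frac{\rho_M-\rho_{M'}}{N_c},
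\label{diff}
\end{equation}
whose only perturbative corrections are those of order $\alpha_s(m_b)\,\Xi$.

Several checks can be made. First, the ${\cal O}(\alpha_s)$ form-factor relation of
Beneke and Feldmann \cite{BF} reads, in our notation,
\begin{equation}
\rho_K=\frac{\alpha_sC_F}{4\pi}\left[I_p+
\frac{8\pi^2f_Bf_K}{N_c\,m_B\lambda_B\,\zb F_1}\int_0^1\!du\,\frac{\phi_K(u)}{1-u}\right].
\end{equation}
With it, (\ref{main}) reproduces the twist-2 vertex and spectator terms of \cite{CY}
for a $J/\psi$ distribution amplitude $\delta(\xi-1/2)$. Second, the transverse
twist-2 spectator integrand of \cite{CKY} is proportional to $1-2\xi$ and vanishes in
that case, as (\ref{Og}) requires. Third, $\Delta(1)=0$, as it must be when no
direction is singled out \cite{HZ}. Fourth, the virtual part of the inclusive
function $G_2$ of \cite{BE} is $-2\zb^2\,{\rm Re}(I_L+2zI_T)$ in their units. From
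(\ref{ILT}) this contains
\begin{equation}
-\frac{8\zb^3(3-z^2)}{(2-z)^2}\ln\zb+\frac{32z\zb^3}{2-z}\ln2 ,
\end{equation}
in agreement with their Eq.~(18). Their rational and $\ln z$ terms also include real
emission and are not compared.

The transverse vertex function used in \cite{CKY} does not pass the last test. It is
the function $f_I$ taken over from $B\to J/\psi K$, where $W$ vanishes and the
transverse amplitude cannot be determined. At $\xi=1/2$ its absorptive part is
$-2\pi\zb(6-5z)/(2-z)^2$, whereas that of $I_T$ is $-2\pi\zb/(2-z)$. For the $J/\psi$
the replacement changes ${\rm Im}(I_L-I_T)$ from $-0.52$ to $-4.46$.

\begin{table}[t]
{\small Table I. Vertex functions at $\mu=m_b$, and the splitting (\ref{split}) for
$\alpha_s=0.22$. The kaon entries use the form-factor ratios quoted in the text.}
\begin{center}
{\small
\begin{tabular}{|l||c|c c c|c|}\hline
 & $z$ & $I_L$ & $I_T$ & $I_p$ & $\chi_L-\chi_T$\\ \hline
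$J/\psi K$ & 0.344 & $-18.52-6.95i$ & $-17.64-2.49i$ & 0.75 & $0.04-0.035i$\\
$J/\psi K^*$ & 0.344 & $-18.52-6.95i$ & $-17.64-2.49i$ & 0.75 & $\rho_{K^*}/3-0.013-0.035i$\\
$\psi(2S)K$ & 0.487 & $-18.57-5.70i$ & $-17.41-2.13i$ & 0.63 & $0.04-0.028i$\\
$\psi(2S)K^*$ & 0.487 & $-18.57-5.70i$ & $-17.41-2.13i$ & 0.63 & $\rho_{K^*}/3-0.014-0.028i$\\
$J/\psi\phi$ & 0.333 & $-18.51-7.04i$ & $-17.66-2.51i$ & 0.76 & $\rho_\phi/3-0.012-0.035i$\\ \hline
\end{tabular}}
\end{center}
\end{table}

Numerical values are collected in Table I. The central values of the lattice
calculation \cite{HPQCD} give $F_0/F_1\simeq0.71$ at $q^2=m_{J/\psi}^2$, and the form
factors $F_0=0.50$, $F_1=0.70$ adopted in \cite{CY} have the same ratio. Hence
$\rho_K\simeq0.16$ and
\begin{equation}
\chi_{F_1}-\chi_{A_1}\simeq0.04-0.035\,i .
\label{num}
\end{equation}
The real part has the sign and roughly the size of the difference 0.03 fitted in
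\cite{Cheng}, where phases were not included and all $K^*$ polarizations shared one
parameter. Keeping the kaon mass in $H_t/H_0$ raises $\rho_K$ to 0.20, which gives an
idea of the kinematic power corrections. For the $K^*$ these are much larger, since
$m_{K^*}^2/E_{K^*}^2\simeq0.25$, and we do not quote a value of $\rho_{K^*}$.

Because $\rho_{K^*}$ is real, the imaginary part of (\ref{split}) is independent of
the form factors. With $c_1=1.082$, the longitudinal and transverse values of
$a_2^{\rm eff}(J/\psi K^*)$ must therefore differ in the complex plane by at least
0.038 at this order. The moduli extracted from the data in \cite{CKY} differ by 0.04
and 0.06 for the two representative form-factor models used there, and by
0.01--0.13 over all eight models. This comparison is only indicative. The measured
amplitudes \cite{LHCb} imply that the helicity $+1$ amplitude, which vanishes in our
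limit, is 20\% of the helicity $-1$ amplitude and nearly $90^\circ$ out of phase with
it. Power corrections are thus comparable to the splitting itself.

The common part of $a_2^{\rm eff}$ is not reproduced. Using $c_1=1.082$ and
$c_2=-0.185$ at $\mu=m_b$ \cite{CY}, we obtain
\begin{equation}
a_2^{\rm eff}(J/\psi K)\simeq0.07-0.06\,i,\qquad
a_2^{\rm eff}(J/\psi K^*)_T\simeq0.03-0.02\,i .
\end{equation}
The experimental moduli are about 0.26 \cite{CY} and 0.15--0.30 \cite{CKY},
respectively. A deficit at leading twist was already found in those papers.
Equation (\ref{main}) shows in addition that it cannot be removed by a small
$\lambda_B$, by a broad kaon distribution amplitude, or by higher orders at the scale
$\sqrt{m_b\Lambda_{\rm QCD}}$, since each of these would also change the form
factors. To reach $|a_2^{\rm eff}(J/\psi K)|=0.26$ one would need $F_0/F_1\simeq0.88$
or 0.40 instead of 0.71, and the transverse amplitude would not be affected at all.
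The missing part must come from higher orders in $\alpha_s(m_b)$ or from corrections
to the limit (ii). The former may be large, because $c_2+c_1/N_c$ nearly cancels
against the one-loop term. That cancellation plays no role in the differences
(\ref{split}) and (\ref{diff}).

The derivation uses the charmonium only through $e_\mu$ and $z$, so it applies equally
to $B\to\psi(2S)K(K^*)$. At $q^2=m_{\psi(2S)}^2$ the lattice ratio is
$F_0/F_1\simeq0.59$ \cite{HPQCD}, which again gives $\rho_K\simeq0.16$. The vertex
functions also change little. The near equality of $a_2^{\rm eff}$ for $J/\psi K$ and
$\psi(2S)K$, which was assumed in \cite{Cheng}, therefore follows from (\ref{main}),
although the $v^2$ corrections should be larger for the excited state.

Lastly, (\ref{R}) makes no reference to the spectator flavor. For
$B_s\to J/\psi\phi$ one needs only the $B_s\to\phi$ form factors in (\ref{rho}), and
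the remaining terms are listed in Table I. Equation (\ref{diff}) in turn expresses
the nonfactorizable SU(3) breaking between color-suppressed tree amplitudes, such as
those of $B\to J/\psi K$ and $B\to J/\psi\pi$, through semileptonic form factors.

In conclusion, given QCD factorization for heavy charmonium, the nonfactorizable
terms in $B\to J/\psi K(K^*)$ need no hadronic input beyond the form factors of the
$V-A$ current through next-to-leading order. Spectator scattering is absent from the
transverse amplitude and is fixed by $H_t/H_0$ in the longitudinal ones, to all orders
in the interactions below $m_b$. This replaces the fitted inequality
$\chi_{F_1}>\chi_{A_1}$ by the formula (\ref{split}), and the equality
$\chi_{A_1}=\chi_{A_2}=\chi_V$ by $\chi_{A_1}=\chi_V$ with a calculable $\chi_{A_2}$.
We have not explained the absolute rates or the phase of the helicity $+1$ amplitude.
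Our result does exclude leading-power spectator scattering, with its lowest-order
hard coefficient, as the source of the large observed $a_2^{\rm eff}$.

\renewcommand{\baselinestretch}{1.1}
\begin{thebibliography}{99}

\bibitem{Gour} M. Gourdin, A.N. Kamal, and X.Y. Pham, {\sl Phys. Rev. Lett.}
{\bf 73}, 3355 (1994); R. Aleksan, A. Le Yaouanc, L. Oliver, O. P\`ene, and
J.-C. Raynal, {\sl Phys. Rev.} {\bf D51}, 6235 (1995).

\bibitem{Cheng} H.Y. Cheng, {\sl Phys. Lett.} {\bf B395}, 345 (1997), IP-ASTP-05-96.

\bibitem{BBNS} M. Beneke, G. Buchalla, M. Neubert, and C.T. Sachrajda,
{\sl Nucl. Phys.} {\bf B591}, 313 (2000), Sec. 3.5.2.

\bibitem{CK} J. Chay and C. Kim, hep-ph/0009244.

\bibitem{CY} H.Y. Cheng and K.C. Yang, {\sl Phys. Rev.} {\bf D63}, 074011 (2001)
[hep-ph/0011179].

\bibitem{CKY} H.Y. Cheng, Y.Y. Keum, and K.C. Yang, {\sl Phys. Rev.} {\bf D65},
094023 (2002) [hep-ph/0111094].

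\bibitem{PQCD} C.H. Chen and H.-n. Li, hep-ph/0504020; X. Liu, W. Wang, and Y. Xie,
arXiv:1309.0313.

\bibitem{SCET} C.W. Bauer, D. Pirjol, and I.W. Stewart, {\sl Phys. Rev.} {\bf D67},
071502 (2003); M. Beneke and T. Feldmann, {\sl Nucl. Phys.} {\bf B685}, 249 (2004);
B.O. Lange and M. Neubert, {\sl ibid.} {\bf B690}, 249 (2004); M. Beneke and D. Yang,
{\sl ibid.} {\bf B736}, 34 (2006).

\bibitem{onium} C. Bobeth, B. Grinstein, and M. Savrov, arXiv:0712.1953; M. Beneke
and L. Vernazza, arXiv:0810.3575; G.T. Bodwin, X. Garcia i Tormo, and J. Lee,
arXiv:1003.0061.

\bibitem{GKPR} B. Guberina, J.H. K\"uhn, R.D. Peccei, and R. R\"uckl,
{\sl Nucl. Phys.} {\bf B174}, 317 (1980).

\bibitem{BPRS} C.W. Bauer, D. Pirjol, I.Z. Rothstein, and I.W. Stewart,
{\sl Phys. Rev.} {\bf D70}, 054015 (2004).

\bibitem{Hill} R.J. Hill, {\sl Phys. Rev.} {\bf D73}, 014012 (2006).

\bibitem{BE} L. Bergstr\"om and P. Ernstr\"om, {\sl Phys. Lett.} {\bf B328}, 153
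(1994) [hep-ph/9402325].

\bibitem{ST} J.M. Soares and T. Torma, {\sl Phys. Rev.} {\bf D56}, 1632 (1997)
[hep-ph/9702420].

\bibitem{Suzuki} M. Suzuki, {\sl Phys. Rev.} {\bf D64}, 117503 (2001).

\bibitem{BF} M. Beneke and T. Feldmann, {\sl Nucl. Phys.} {\bf B592}, 3 (2001).

\bibitem{HZ} G. Hiller and R. Zwicky, {\sl JHEP} {\bf 03}, 042 (2014).

\bibitem{HPQCD} HPQCD Collaboration, W.G. Parrott, C. Bouchard, and C.T.H. Davies,
{\sl Phys. Rev.} {\bf D107}, 014510 (2023).

\bibitem{LHCb} LHCb Collaboration, R. Aaij {\it et al.}, {\sl Phys. Rev.} {\bf D88},
052002 (2013) [arXiv:1307.2782].

\end{thebibliography}
\end{document}
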